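# A gas of elongated objects; exact laws at high pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-pressure thermodynamics of hard, centrally symmetric convex objects that rotate in a plane while their centers move on a line. The exact contact distance is kept. When the touching sides have zero curvature, we prove that the free energy is that of an explicit model of independent bonds plus the zero-point energy of a harmonic oscillator, with a bound on the error. For needles of half-length $\ell$, the equation of state contains a half-integer power of the pressure, and the orientational correlation length tends to $\sqrt2\,\ell$. For objects of finite width we obtain the close-packing exponents with their amplitudes, prove two exponent relations proposed as universal, and find convex shapes for which one of them fails. Finally, the mean inverse spacing of compressed needles tends to twice the inverse of the mean spacing.

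---

A hard-core gas on a line can be solved because, at fixed pressure, the gaps between neighbors are independent [1,2]. Rotation removes this independence, since each angle enters two contact distances. The thermodynamics is then governed by an integral operator, as in the study of elongated objects by Lebowitz, Percus and Talbot [3]. Kantor and Kardar [4] treated this operator numerically for needles. Ansari [5] obtained closed formulas by replacing the contact distances with independent random variables. For needles his mean spacing is

$$a_{\rm A}=\frac2f-\frac{2}{e^{2f}-1},\tag{1}$$

where $f=p\ell/k_BT$ is the reduced pressure and lengths are in units of $\ell$. The error of this replacement was not controlled.

The high-pressure limit has since been studied numerically and through approximate models. Kantor and Kardar [6] used a coarse-grained Gaussian field theory to predict power laws for needles, rectangles and ellipses. Gurin and Varga [7] solved simplified needle models and questioned that field theory. They left the limiting equation of state, order parameter and correlation length of true needles unresolved. Mizani and collaborators [8,9] found the exponents of superdisks and superellipses and proposed two shape-independent relations among them. Recent work on other shapes [10,11] uses numerical diagonalization, additive approximations and scaling arguments.

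In this paper we derive the high-pressure laws from the exact contact distance. The oscillator picture and the exponents of the shapes just named are due to Refs. [6,8,9]. To our knowledge the proofs, the formula (7) for general shapes and the needle expansions (18) and (19) are new. Our method follows the harmonic approximation of semiclassical analysis [12,13]. Here the contact distance need not be smooth and the distribution of angular steps depends on the shape, so we derive the required estimates directly.

Set $\ell=k_BT=1$. The objects are congruent copies of a compact convex set $B$, symmetric about its center. Angles are taken modulo $\pi$, and $|\theta|\le\pi/2$ denotes the distance from zero. The shape is described by its support function

$$h(\theta)=\max_{(u,z)\in B}(u\cos\theta+z\sin\theta).$$

We assume that $h$ attains its minimum, the half-width $b$, only at $\theta=0$. For a shape with higher rotational symmetry, such as a square, one replaces $\pi$ by the period of $h$. A needle has $h=|\sin\theta|$ and $b=0$.

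Two objects with angles $\phi,\phi'$ at distance $r$ meet exactly when $(r,0)$ lies in the sum $B_\phi+B_{\phi'}$ of the rotated sets. Support functions add, so the contact distance is

$$X(\phi,\phi')=\min_{|\theta|<\pi/2}\frac{h(\theta-\phi)+h(\theta-\phi')}{\cos\theta}.\tag{2}$$

For needles this becomes

$$X=\frac{|\sin(\phi-\phi')|}{\max(\cos\phi,\cos\phi')}.\tag{3}$$

Only neighbors need to be checked for overlap, because $X_{13}\le X_{12}+X_{23}$. To see this, write $X_{13}=u_1+u_3$ with $(u_1,z)\in B_1$ and $(u_3,-z)\in B_3$. If $B_2$ contains a point $(u_2,-z)$, then $X_{12}\ge u_1+u_2$ and $X_{23}\ge u_3-u_2$, as required. Otherwise, a point of $B_2$ farthest from the center has the form $(u_2,-\tau z)$ with $0\le\tau<1$. Congruence gives $|u_2|\ge\max(|u_1|,|u_3|)$. Scaling the other two points by $\tau$, we find

$$X_{12}+X_{23}\ge|u_2+\tau u_1|+|u_2-\tau u_3|\ge2|u_2|-|u_1-u_3|\ge u_1+u_3 .$$

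Integrating over the gaps therefore leaves the transfer operator with kernel $K=e^{-fX}$. Its largest eigenvalue $\lambda_0$ is simple, with a positive normalized eigenfunction $\psi_0$. Neighboring angles have the density $\psi_0(\phi)K(\phi,\phi')\psi_0(\phi')/\lambda_0$. Let $\lambda_1$ be the next eigenvalue in modulus. The Gibbs energy per object, mean spacing, elastic coefficient [4] and correlation length counted in objects are

$$G=\ln\frac f{\lambda_0},\qquad a=\partial_fG,\qquad C=f-\frac{a}{\partial_fa},\qquad \xi^{-1}=\ln\frac{\lambda_0}{|\lambda_1|}.\tag{4}$$

Dropping the denominator in Eq. (2) gives an even function of the relative angle $t=\phi'-\phi$ alone,

$$W(t)=\min_\theta\,[h(\theta)+h(\theta-t)]\le X.\tag{5}$$

With $W$ in place of $X$ the bonds are independent. We define

$$\Lambda=\int e^{-fW}dt,\qquad q=\frac{e^{-fW}}\Lambda,\qquad s^2=\overline{t^2},\qquad m=f\,\overline W,\qquad \eta=s\sqrt m,\tag{6}$$

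where a bar is an average over $t$ with density $q$.

Call the object *flat* if $(h(\theta)-b)/\theta^2\to\infty$ as $\theta\to0$. Examples are needles, rectangles, stadia and superellipses of exponent above two. No smoothness, mirror symmetry or power law is assumed. Writing $\simeq$ for a ratio that tends to one, our main result is the following.

*For every flat object, as $f\to\infty$ one has $\eta\to0$ and*

$$G=\ln\frac f\Lambda+\frac\eta2+O(\eta^{3/2}),\qquad \xi^{-1}=\eta+O(\eta^{3/2}),\qquad \langle\phi^2\rangle\simeq\frac{s}{2\sqrt m}.\tag{7}$$

*The formula for $G$ may be differentiated. After any number of applications of $f\partial_f$, its remainder is $O(\eta^k)$ for every $k<3/2$.*

The proof has four steps. We write $\lesssim$ for an inequality up to a constant independent of $f$ and of the angles, and $\asymp$ when it holds in both directions.

The first step is to find the size of $t$. Put

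$$v=h-b,\qquad w=W-2b,\qquad \mu=1+fw(t),\qquad \epsilon=\max\{|\theta|:v(\theta)\le1/f\}.$$

Flatness and uniqueness of the minimum give $v\gtrsim\theta^2$ and $f\epsilon^2\to0$. Since $h$ is Lipschitz, $f\epsilon\gtrsim1$.

The function $H=h\sec\theta-b$ is a maximum of affine functions of $\tan\theta$, so it is convex in $\tan\theta$. It vanishes at zero, and $v\le H\lesssim v$ for $|\theta|\le\pi/4$. As $v(\pm\epsilon)\ge1/f$, convexity gives $fv\gtrsim|\theta|/\epsilon$ for $\epsilon\le|\theta|\le\pi/4$. For larger $|\theta|$ this follows from $f\epsilon\gtrsim1$. Hence

$$|\theta|\lesssim\epsilon\,[1+fv(\theta)],\qquad |t|\lesssim\epsilon\mu.\tag{8}$$

The second bound is the first applied to $\theta$ and $\theta-t$ at the minimum in Eq. (5).

On a side where $v(\pm\epsilon)=1/f$, monotonicity of $H$ gives $fv\lesssim1$ up to the angle $\epsilon$. Since $w(t)\le\min\{v(t),v(-t)\}$, we have $\mu\lesssim1$ for $|t|\le\epsilon$. With Eq. (8) this gives $\int e^{-fw}dt\asymp\epsilon$ and

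$$q(t)\gtrsim\epsilon^{-1}\ \text{ for }|t|\le\epsilon,\qquad \overline{e^{3\mu/4}}\lesssim1,\qquad s\asymp\epsilon.\tag{9}$$

Thus $m=2bf+O(1)$ and $\eta\asymp\epsilon\sqrt m\to0$. For needles $W=|\sin t|$ and $m\to1$. In all cases, therefore, $m\gtrsim1$ and $fW\lesssim m\mu$.

The second step is to compare $X$ with $W$. Define

$$\Delta=f(X-W),\qquad T=K/\Lambda=qe^{-\Delta},\qquad R=q(1-e^{-\Delta}),\qquad U(\phi)=\int R\,d\phi'.$$

Then $T_0=T+R$ is convolution with $q$.

Let $\theta_1$ minimize the numerator in Eq. (2), and let $\theta_2$ minimize the ratio. Then

$$W\sec\theta_2\le X\le W\sec\theta_1,\qquad fv(\theta_1-\phi)\le fw,\qquad fv(\theta_2-\phi)\le fw+\Delta.$$

Take $\delta$ to be a large constant times $\epsilon\mu$. By Eq. (8), $|\theta_1-\phi|\le\delta$, and also $|\theta_2-\phi|\le\delta$ whenever $\Delta\le1$. It follows that

$$\min\{1,\tfrac12fW(|\phi|-\delta)_+^2\}\le\Delta\le fW[\sec(|\phi|+\delta)-1],\tag{10}$$

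where we use the upper bound only for $|\phi|+\delta\le1$.

Set $x=\sqrt m\,\phi$. Expanding Eq. (10), with $fW\lesssim m\mu$ and $\sqrt m\,\delta\asymp\eta\mu$, gives

$$1-e^{-\Delta}=\tfrac12fW\phi^2+O\big(\mu^5[\eta|x|+\eta^2+x^4]\big).\tag{11}$$

When $|\phi|+\delta>1$, the error term is bounded below by a constant, so the upper estimate is trivial there. We deduce

$$\begin{gathered}U=\tfrac12x^2+O(\eta|x|+\eta^2+x^4),\\ 1-e^{-\Delta}\lesssim\mu^5\min(1,x^2+\eta^2),\qquad \min(1,x^2)\lesssim U+\eta^2.\end{gathered}\tag{12}$$

The first two statements follow from Eqs. (9) and (11). For the third, let $P_M$ be the probability that $fW\ge m/2$ and $\mu\le M$. The variable $fW/m\lesssim\mu$ has mean one, so $1\le\frac12+O(M)P_M+O(1/M)$. Hence $P_M\gtrsim1$ for a large fixed $M$. On this event Eq. (10) gives $1-e^{-\Delta}\gtrsim\min\{1,(|x|-O(\eta))_+^2\}$, which proves the claim.

The third step locates the spectrum. For any real $g$,

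$$(g,(1\mp T)g)=\frac12\iint T\,[g(\phi)\mp g(\phi')]^2+\int Ug^2.\tag{13}$$

Denote the form with the upper sign by $Q(g)$. Since $\frac12\iint R[g(\phi)\mp g(\phi')]^2\le2\int Ug^2$, we have $1\mp T\ge\frac12(1\mp T_0)$. By Eq. (9), the Fourier coefficients of $q$ obey

$$1+\hat q(k)\gtrsim1,\qquad 1-\hat q(k)\gtrsim\min(1,\epsilon^2k^2).$$

The first bound keeps the spectrum of $T$ away from $-1$. The second gives, by Parseval's identity,

$$\|g(\cdot+t)-g\|^2\lesssim(1+t^2/\epsilon^2)\,Q(g).\tag{14}$$

Put $\sigma^2=s/\sqrt m$ and $y=\phi/\sigma$, so that $x=\sqrt\eta\,y$ and $s=\sqrt\eta\,\sigma$. Let $\chi_n$ be the normalized Hermite functions, with $\frac12(-\partial_y^2+y^2)\chi_n=(n+\frac12)\chi_n$. Let $g_n$ be $\sigma^{-1/2}\chi_n(\phi/\sigma)$ summed over its periodic translates. Because $\sigma^2\lesssim\eta$, the translates cause errors smaller than every power of $\eta$.

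For fixed $n$, write

$$(1-T)g_n=(1-T_0)g_n+Ug_n+\int R\,[g_n(\phi')-g_n(\phi)]\,d\phi'.$$

We estimate each term in $L^2$. Since $q$ is even and $\overline{t^4}\lesssim\epsilon^4$, Taylor's formula makes the first term $-\frac12\eta\,\partial_y^2g_n+O(\eta^2)$. By Eq. (12), the second is $\frac12\eta y^2g_n+O(\eta^{3/2})$. In the third, $R\lesssim q\mu^5\eta(1+y^2)$ and the shift in $y$ is $O(\sqrt\eta\,\mu)$, so this term is $O(\eta^{3/2})$. Its contribution to $Q(g_n)$ is $-\frac12\iint R[g_n(\phi)-g_n(\phi')]^2=O(\eta^2)$. Therefore

$$\begin{gathered}\|[1-T-(n+\tfrac12)\eta]g_n\|\lesssim\eta^{3/2},\\ Q(g_n)=(n+\tfrac12)\eta+\int(U-\tfrac12x^2)g_n^2+O(\eta^2).\end{gathered}\tag{15}$$

In particular, $1-T$ has an eigenvalue within $O(\eta^{3/2})$ of each oscillator level.

We must exclude other low eigenvalues. Let $(1-T)\psi=E\psi$ with $\|\psi\|=1$ and $E=O(\eta)$. For $F=(|y|-L)_+$, the eigenvalue equation gives

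$$Q(F\psi)-E\|F\psi\|^2=\frac12\iint T\,[F(\phi)-F(\phi')]^2\psi(\phi)\psi(\phi')\le\frac{s^2}{2\sigma^2}=\frac\eta2 .$$

On the support of $F$, Eq. (12) gives $U\gtrsim L^2\eta$ once $f$ is large. For every large fixed $L$ we conclude that

$$\limsup_{f\to\infty}\int_{|y|>2L}y^2\psi^2\,d\phi\lesssim L^{-2}.\tag{16}$$

Regard $\psi$ as a normalized function of $y$, extended by zero. Equation (16) controls its tails, and Eq. (14) shows that a shift by $\tau$ changes it by $O(|\tau|)+o(1)$ in norm. By the Kolmogorov–Riesz compactness criterion, along a subsequence $\psi$ converges in $L^2$ to a unit vector $\chi$, and $E/\eta\to e$.

Pairing Eq. (15) with $\psi$ gives $(e-n-\frac12)(\chi,\chi_n)=0$ for all $n$. Completeness forces $e=n+\frac12$ and $\chi=\pm\chi_n$ for some $n$. Orthogonal eigenfunctions have orthogonal limits, so each level occurs exactly once.

The $n$th eigenvalue $E_n$ of $1-T$ is thus separated from the others by a distance of order $\eta$. By Eq. (15), the part $g_n^\perp$ of $g_n$ orthogonal to its eigenfunction has norm $O(\eta^{1/2})$. Hence $Q(g_n)-E_n\|g_n\|^2=(g_n^\perp,(1-T-E_n)g_n)=O(\eta^2)$, and

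$$1-\frac{\lambda_n}\Lambda=E_n=(n+\tfrac12)\eta+\int(U-\tfrac12x^2)g_n^2+O(\eta^2).\tag{17}$$

The integral is $O(\eta^{3/2})$, which proves the first two formulas in Eq. (7). Convergence to $\chi_0$ and Eq. (16) give $\langle y^2\rangle\to\frac12$, which proves the third.

The last step justifies differentiation. Replace $f$ by $zf$, with complex $z$ in a small fixed disc around 1, and mark the resulting quantities by a subscript $z$. By Eq. (9), $\int e^{-zfw}dt\big/\int e^{-fw}dt=1+O(|z-1|)$, so $|T_z|\le|q_z|\lesssim qe^{\mu/2}$. Equation (12) then gives $|U_z|\lesssim U+\eta^2$.

The identity (13) holds for $T_z$ and complex $g$, with absolute squares. Using Eqs. (8) and (14), we get $|Q_z(g)|\lesssim Q(g)+\eta\|g\|^2$. The Schwarz lemma improves this to

$$|Q_z(g)-Q(g)|\lesssim|z-1|\,\big[Q(g)+\eta\|g\|^2\big].$$

On the circle $|\zeta-\eta/2|=\eta/4$, the operator $(1-T+\eta)(1-T-\zeta)^{-1}$ is uniformly bounded. The Neumann series for $(1-T_z-\zeta)^{-1}$ therefore converges there, for $z$ in a disc independent of $f$. In that disc $E_0(zf)$ is analytic and $O(\eta)$. The bound on $q_z$ shows the same for $\eta(zf)$.

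By Cauchy's estimate, every $z$-derivative of the remainder $D$ is $O(\eta)$. On a fixed real interval around 1, the Landau–Kolmogorov inequality states that

$$\|D^{(j)}\|_\infty\lesssim\|D\|_\infty+\|D\|_\infty^{1-j/J}\|D^{(J)}\|_\infty^{j/J},\qquad j<J.$$

Taking $J$ large shows that differentiation costs an arbitrarily small power of $\eta$. This completes the proof.

For needles we can go one order further. Laplace's method gives $\Lambda=2/f$, $s^2=2/f^2$ and $m=1$, each with relative error $O(f^{-2})$. To that accuracy $\eta=\sigma^2=\sqrt2/f$. By Eq. (3), $\Delta=f|\sin t|(\sec\phi_<-1)$, where $\phi_<=\min(|\phi|,|\phi'|)$. For $|\phi|\le1$,

$$\phi_<^2=\phi^2-2|\phi t|\,\mathbf 1_{\phi t<0}+O(t^2).$$

Averaging over $t$ gives

$$U-\tfrac12x^2=-|\phi|/f+O(f^{-2}+\phi^4),$$

which holds trivially for $|\phi|>1$ as well. The mean of $|\phi|$ is $\sigma/\sqrt\pi$ in $g_0$ and twice that in $g_1$. With $\kappa=2^{1/4}/\sqrt\pi$, Eqs. (4) and (17) yield

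$$\begin{aligned}G&=\ln\frac{f^2}2+\frac1{\sqrt2\,f}-\frac\kappa{f^{3/2}}+O(f^{-2}),\\ a&=\frac2f-\frac1{\sqrt2\,f^2}+\frac{3\kappa}{2f^{5/2}}+o(f^{-5/2}),\\ C&=2f+\frac1{2\sqrt2}-\frac{9\kappa}{8\sqrt f}+o(f^{-1/2}).\end{aligned}\tag{18}$$

Equation (1) has the correct leading term, but its exponentially small correction misses both power laws. These come entirely from the dependence of $X$ on the individual angles. The half-integer power is produced by the maximum in Eq. (3).

For the orientations we obtain

$$\xi=\frac f{\sqrt2}+\frac\kappa2\sqrt f+O(1),\qquad a\xi=\sqrt2+\frac\kappa{\sqrt f}+O(f^{-1}),\qquad 1-\langle\cos2\phi\rangle\simeq\frac{\sqrt2}f.\tag{19}$$

This answers the questions of Ref. [7]. The pressure approaches twice the ideal-gas value, and the order becomes perfect. The number of correlated needles diverges, as predicted in Ref. [6]. The length $a\xi$ that they occupy saturates, as the numerics of Ref. [7] suggested, and its limit is $\sqrt2\,\ell$.

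At moderate pressures we have no closed solution, but for needles and every $f>0$,

$$\frac2{f+1/\sqrt2}\le\lambda_0\le\int_{-\pi/2}^{\pi/2}e^{-f|\sin t|}dt.\tag{20}$$

The upper bound follows from Eq. (5). For the lower bound put $\tan\phi=\sinh u$. Then

$$X=\frac{|\sinh u-\sinh u'|}{\max(\cosh u,\cosh u')}\le|u-u'|,\qquad \frac{d\phi}{du}=\operatorname{sech}u\ge\operatorname{sech}^2\frac u{\sqrt2}.$$

The last inequality follows by comparing the power series of the reciprocals. The Pöschl–Teller function $g=[\operatorname{sech}(u/\sqrt2)]^{\sqrt2f}$ satisfies

$$(f^2-\partial_u^2)g=f(f+1/\sqrt2)\operatorname{sech}^2(u/\sqrt2)\,g.$$

The Green function of $f^2-\partial_u^2$ is $e^{-f|u-u'|}/2f$. Hence $Kg\ge2g/(f+1/\sqrt2)$ pointwise, which proves the bound. It reproduces the first two terms of $G$ in Eq. (18).

At low pressure, $K/\pi$ is an analytic perturbation of the projector onto constants. Let $\langle\cdot\rangle_0$ be the uniform angular average, and let $X_1(\phi)$ be the average of $X$ over $\phi'$. Second-order perturbation theory gives

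$$\ln(\lambda_0/\pi)=-f\langle X\rangle_0+\tfrac12f^2\big[\langle X^2\rangle_0+2\langle X_1^2\rangle_0-3\langle X\rangle_0^2\big]+O(f^3).$$

For $|\phi'|<\phi$ we have $X=\sin\phi-\cos\phi\tan\phi'$. Integration gives $X_1=\frac2\pi(\phi\sin\phi+\cos\phi)$, $\langle X\rangle_0=\langle X^2\rangle_0=8/\pi^2$ and $\langle X_1^2\rangle_0=\frac16+5/\pi^2$. Thus

$$a=\frac1f+\frac8{\pi^2}-\Big(\frac13+\frac{18}{\pi^2}-\frac{192}{\pi^4}\Big)f+O(f^2),\tag{21}$$

whereas Eq. (1) gives $1/f+1-f/3+\cdots$.

We now turn to other shapes. Differentiating Eq. (7) gives $fa-1=m+O(\eta)$. Every flat object therefore obeys the parameter-free law

$$2(fa-1)\,\xi\,\langle\phi^2\rangle\longrightarrow1.\tag{22}$$

For $b>0$ it reads $\xi\langle\phi^2\rangle\simeq1/(4bf)$. This proves, for all such shapes, the scaling observed in Ref. [8] and fixes its amplitude. For needles the same law gives $\xi\langle\phi^2\rangle\to\frac12$.

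The crossover between these cases is also covered. The constants in the proof depend only on the size of $B$, the constant in $v\gtrsim\theta^2$ and the lower bound on $m$. All are uniform for rectangles, $h=b\cos\theta+|\sin\theta|$, with $0\le b\le\frac12$. Here $w=|t|+O(t^2)$, so $\xi\simeq f/\sqrt{2+4bf}$ uniformly in $b$. An interpolation of this kind was proposed in Ref. [6].

To obtain exponents, suppose that $b>0$ and

$$h(\theta)-b\simeq c|\theta|^\nu\quad(\theta\to0),\qquad c>0.\tag{23}$$

Since $h$ is Lipschitz, $\nu\ge1$. The superellipse $|u/b|^n+|z|^n\le1$ with $b<1$ and $n>2$ has $\nu=n/(n-1)$ and $c=b^{1-\nu}/\nu$. Following Ref. [8], define $\alpha,\beta,\gamma$ by $f(a-2b)\to\alpha$, $\langle\phi^2\rangle\propto f^\beta$ and $\xi\propto f^\gamma$.

For $1\le\nu<2$ the object is flat and $w\simeq2^{1-\nu}c|t|^\nu$. Laplace's method in Eqs. (6) and (7) gives

$$\begin{gathered}\alpha=1+\frac1\nu,\qquad \langle\phi^2\rangle\simeq\frac A{4b}f^{-1/2-1/\nu},\qquad \xi\simeq\frac{f^{1/\nu-1/2}}A,\\ A=(2^{1-\nu}c)^{-1/\nu}\sqrt{2b\,\Gamma(3/\nu)/\Gamma(1/\nu)}.\end{gathered}\tag{24}$$

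For $\nu\ge2$ we rescale instead by $\phi=f^{-1/\nu}y$. Equation (2) gives

$$X-2b\ge\min_\theta\,[b\theta^2+v(\theta-\phi)+v(\theta-\phi')]\gtrsim|\phi|^\nu+|\phi'|^\nu.$$

At fixed $y,y'$, the trial value $\theta=0$ shows that $X-2b=O(1/f)$. The minimizing $\theta$ is therefore $O(f^{-1/2})$. Expanding Eq. (2), we find $f(X-2b)\to Y$ with

$$Y=\begin{cases}\dfrac c2\Big[(y-y')^2+\dfrac b\rho(y+y')^2\Big],&\nu=2,\\[2mm] c\,(|y|^\nu+|y'|^\nu),&\nu>2,\end{cases}\tag{25}$$

where $\rho=b+2c$ is the radius of curvature at the contact.

By dominated convergence, the rescaled kernel $e^{-f(X-2b)}$ tends to $e^{-Y}$ in Hilbert–Schmidt norm, also after multiplication by $y$. Its eigenvalues, its top eigenfunction and $\langle y^2\rangle$ therefore converge. In particular $\ln\lambda_0+2bf=-\nu^{-1}\ln f+\text{const}+o(1)$. The left side is convex in $f$, so the relation can be differentiated once, giving $\alpha=1+1/\nu$ again.

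For $\nu=2$, the case of ellipses [3,6], the limit is Mehler's Gaussian kernel. Its top eigenfunction is proportional to $\exp(-c\sqrt{b/\rho}\,y^2)$, and successive eigenvalues have the ratio $(\sqrt\rho-\sqrt b)/(\sqrt\rho+\sqrt b)$. Hence

$$\langle\phi^2\rangle\simeq\frac{\sqrt{\rho/b}}{4cf},\qquad \xi^{-1}\to\ln\frac{\sqrt\rho+\sqrt b}{\sqrt\rho-\sqrt b}.\tag{26}$$

For $\nu>2$ the limit has rank one, so

$$\langle\phi^2\rangle\simeq\frac{\Gamma(3/\nu)}{\Gamma(1/\nu)}(2cf)^{-2/\nu},\qquad \xi\to0.\tag{27}$$

Equations (24) and (26) prove the relations $\alpha+\beta=\frac12$ and $\beta+\gamma=-1$ of Refs. [8,9] for every shape in our class with $b>0$ and $1\le\nu\le2$. This range is sharp, because Eq. (27) gives $\alpha+\beta=1-1/\nu$. For example, $h=b+c\sin^4\theta$ with small $c$ has $h+h''>0$. It therefore describes a smooth convex object, and for it $\alpha+\beta=\frac34$.

Our last topic is the mean inverse of the distance $r$ between neighboring needles. Reference [5] found it to be smaller than $1/a$. Jensen's inequality excludes this, since $a\langle1/r\rangle>1$ at every pressure. To find the excess, note that $r$ is $X$ plus an independent exponential gap of mean $1/f$. Therefore

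$$\Big\langle\frac1r\Big\rangle=f\int_1^\infty\big\langle e^{-(z-1)fX}\big\rangle\frac{dz}z=f\int_1^\infty\frac{\Lambda(zf)}{\lambda_0(f)}\,(\psi_0,T_z\psi_0)\,\frac{dz}z.\tag{28}$$

At large $f$, the ratio $\Lambda(zf)/\lambda_0(f)$ tends to $1/z$ and is uniformly $O(1/z)$. At fixed $z$, $\psi_0$ approaches a Gaussian whose width is a fixed multiple of $\sigma(zf)$. It can thus be approximated by finitely many of the functions $g_n$ belonging to the pressure $zf$. Equation (15) and $\|T_z\|\le1$ give $(\psi_0,T_z\psi_0)\to1$. Dominated convergence yields $\langle1/r\rangle\simeq f$, that is,

$$a\langle1/r\rangle\to2\qquad(f\to\infty).\tag{29}$$

For $f\to0$, the density of the angles is bounded and $\ln X$ is integrable. The first form of Eq. (28) then gives $a\langle1/r\rangle=\ln(1/f)+O(1)$. The inverse-distance law fails in both limits.

In conclusion, a compressed gas of flat objects is described at leading order by independent bonds of length $W$. The dependence on the individual angles adds an oscillator whose frequency $\eta$ is given by one-dimensional integrals. This frequency determines both the first correction to the free energy and the correlation length. Together with the curved cases $\nu\ge2$, it gives the close-packing laws for every power-law contact (23). We have not treated nonconvex objects, rotation in three dimensions, or shapes with several narrowest directions unrelated by rotational symmetry.

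**References**

[1] L. Tonks, Phys. Rev. **50**, 955 (1936).

[2] H. Takahashi, Proc. Phys.-Math. Soc. Japan **24**, 60 (1942).

[3] J. L. Lebowitz, J. K. Percus and J. Talbot, J. Stat. Phys. **49**, 1221 (1987).

[4] Y. Kantor and M. Kardar, Phys. Rev. E **79**, 041109 (2009).

[5] M. H. Ansari, arXiv:0911.5312.

[6] Y. Kantor and M. Kardar, EPL **87**, 60002 (2009).

[7] P. Gurin and S. Varga, arXiv:1102.3884.

[8] S. Mizani *et al.*, arXiv:2409.10742.

[9] S. Mizani *et al.*, Phys. Rev. E **111**, 064121 (2025); arXiv:2503.18534.

[10] S. Mizani, P. Gurin and S. Varga, arXiv:2603.00581.

[11] A. M. Montero, P. Gurin, S. Varga and A. Santos, Phys. Rev. E **113**, 055404 (2026).

[12] B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).

[13] B. Helffer, *Semiclassical Analysis, Witten Laplacians, and Statistical Mechanics* (World Scientific, 2002); M. Disertori and S. Sodin, arXiv:1407.7804.
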